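\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Var}{Var}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\tilde O}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{define}[prop]{Definition}

\title{The Extent of Concentration of the Independence Number of $G_{n,m}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for $m\ge\sqrt n$, the independence number of $G_{n,m}$ is concentrated on two values if and only if $m=\omega(n^{5/4}\log n)$. When $m=o(n^{5/4}\log n)$ and the average degree $d$ tends to infinity, the independence number is asymptotically normal on the scale $\sqrt{32n}\,(\log d/d)^2$, and its variations are determined by the sum of the squares of the degrees. We also obtain a central limit theorem for $\alpha(G_{n,p})$ when $1/n\ll p\le n^{-0.7}$.
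\end{abstract}

\section{Introduction}

The independence number $\alpha(G)$ of a graph $G$ is the size of a largest set of vertices that spans no edge. We study this parameter for two random graphs on $V=\{1,\dots,n\}$: the uniformly random graph $G_{n,m}$ with $m$ edges, and the graph $G_{n,p}$ whose edges are present independently with probability $p$. An event holds with high probability (whp) if its probability tends to $1$ as $n\to\infty$. A graph parameter is concentrated on $j$ values if whp it lies in a deterministic set of $j$ consecutive integers.

For constant $p$, concentration of $\alpha(G_{n,p})$ on two values goes back to Matula \cite{matula} and to Bollob\'as and Erd\H{o}s \cite{be}. For sparse graphs of large average degree $d$, Frieze \cite{frieze} located the independence number to within $o(n/d)$, and Dani and Moore \cite{dm} reduced the error. Ding, Sly and Sun \cite{dss} proved that the independence number of a random regular graph of large constant degree has bounded fluctuations. Related work treats hypergraphs \cite{vak}, other classes of induced subgraphs \cite{ak}, the chromatic number \cite{hr} and the matching number \cite{gkss}.

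Bohman and Hofstad \cite{bh1} extended two-point concentration of $\alpha(G_{n,p})$ to $p>n^{-2/3+\epsilon}$. An argument of Sah and Sawhney, presented in the same paper, shows that the exponent cannot be improved. Bohman and Hofstad then found that fixing the number of edges allows one to go further. To our knowledge their theorem is the best previous result for $G_{n,m}$.

\begin{thm}[Bohman, Hofstad \cite{bh2}]\label{thm:BH}
If $\epsilon>0$ is fixed and $n^{5/4+\epsilon}<m\le\binom n2$, then $\alpha(G_{n,m})$ is concentrated on two values.
\end{thm}

They asked for the extent of concentration when $n(\log n)/2<m<n^{5/4}$, and gave reasons both for and against two-point concentration in this range. Even for $m=n\log n$ it was not known whether a bounded number of values suffices. We answer these questions, beginning with the exact threshold.

\begin{thm}\label{thm:threshold}
Let $\sqrt n\le m\le\binom n2$. If $m/(n^{5/4}\log n)\to\infty$, then $\alpha(G_{n,m})$ is concentrated on two values. Otherwise it is not concentrated on any bounded number of values.
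\end{thm}

For $m=o(\sqrt n)$ the graph is whp a matching, so the lower bound on $m$ is needed. Our main result identifies the cause and the distribution of the variations. For a graph $G$ on $V$ with $|G|$ edges put
\[ Q(G)=\sum_{v\in V}\big(\deg v-2|G|/n\big)^2 .\]

\begin{thm}\label{thm:main}
Suppose that $d=2m/n\to\infty$ and $m\le n^{1.3}$. Set
\[ \sigma=\sqrt{32n}\left(\frac{\log d}{d}\right)^2,\qquad W=\frac{Q(G_{n,m})-2m}{d\sqrt{2n}} .\]
Then $W$ converges in distribution to $N(0,1)$, and there is a deterministic $a=a(n,m)\sim 2n(\log d)/d$ such that, for every fixed $\epsilon>0$, whp
\[ \big\lfloor a+\sigma W-\epsilon(1+\sigma)\big\rfloor\le\alpha(G_{n,m})\le\big\lfloor a+\sigma W+\epsilon(1+\sigma)\big\rfloor .\]
In particular, if $n\ll m\ll n^{5/4}\log n$ then $(\alpha(G_{n,m})-a)/\sigma$ converges in distribution to $N(0,1)$.
\end{thm}

At the threshold, $m\sim cn^{5/4}\log n$, we have $\sigma\to\sqrt2/(16c^2)$, and $\alpha(G_{n,m})$ behaves like the integer part of a Gaussian. For $m=n\log n$ we have $\sigma\sim\sqrt{2n}\,(\log\log n/\log n)^2$. The extent of concentration of $\alpha(G_{n,p})$ was determined for $p>n^{-3/4+\epsilon}$ in \cite{bh2}. Our method covers all smaller $p$ with $np\to\infty$.

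\begin{thm}\label{thm:Gnp}
Suppose that $d=np\to\infty$ and $p\le n^{-0.7}$. There is a deterministic $a'=a'(n,p)$ such that
\[ \frac{\alpha(G_{n,p})-a'}{\sqrt{8n}\;d^{-3/2}\log d} \]
converges in distribution to $N(0,1)$.
\end{thm}

\subsection{Hitting times and frozen vertices}

We fix $k$ and study the moment at which a random graph process loses its last independent $k$-set. Let $N=\binom n2$. Give each pair $e$ of vertices an independent Poisson process $\Pi_e(t)$ of rate $1$, and let $\Pi(t)=\sum_e\Pi_e(t)$ be the total number of arrivals. Let $G_t$ be the simple graph of pairs with at least one arrival by time $t$, so that $G_t$ is a copy of $G_{n,1-\ee^{-t}}$. Define
\[ \tau_k=\min\{t:\alpha(G_t)<k\},\qquad T_k=\Pi(\tau_k),\qquad \ell_k=\tau_k-\tau_{k+1}. \]
Thus $\ell_k$ is the length of time for which $\alpha(G_t)=k$. We record the effect of the degrees by
\[ \phi_G(uv)=\deg u+\deg v-\frac{4|G|}{n},\qquad \Lambda(t)=\sum_e\int_0^t\phi_{G_{s-}}(e)\,d\Pi_e(s). \]

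\begin{define}
A sequence $k=k(n)$ is {\bf admissible} if $\kappa=k/n$ satisfies $\kappa\to0$ and $\kappa=\Omega(n^{-0.3})$. For such $k$ we write
\[ L=\log(1/\kappa),\qquad t_*=2(L+1)/k,\qquad \gamma=L/\kappa^2 .\]
\end{define}

Our two technical results follow. The first says that the independence number drops once in about every $\gamma$ arrivals. The second says that $T_k$ is essentially an affine function of $\Lambda(t_*)$.

\begin{thm}\label{thm:gap}
If $k$ is admissible then $N\,\EE\ell_k\sim\gamma$ and $\EE\ell_k^2=O(L^2/k^4)$.
\end{thm}

\begin{thm}\label{thm:linear}
If $k$ is admissible then $T_k=N\,\EE\tau_k+\kappa\Lambda(t_*)+o_P(L\sqrt n+\gamma)$.
\end{thm}

Call a vertex \emph{frozen} if independent $k$-sets exist and all of them contain it. The process loses its last independent $k$-set when an edge joins two frozen vertices. The increments of the Doob martingale of $\tau_k$ are therefore given by the conditional distribution of this final edge. We show that, until shortly before $\tau_k$, this distribution is uniform up to a correction that is linear in the degrees. The key input is that two independent continuations of the process end with almost disjoint independent sets. This approach never requires a sharp count of independent sets or of their clusters.

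Several ingredients have antecedents. Our rough estimate of $\tau_k$ combines Frieze's method \cite{frieze} with planting, as in \cite{ac,ce}. The gap in the possible overlaps of large independent sets appears in \cite{ce,gs}. Our clusters play the part of the frozen configurations of \cite{dss} and the extended independent sets of \cite{bh2}. Deducing small variance from the decorrelation of optimizers is a theme of Chatterjee \cite{chat}, and expanding a graph statistic in edges and paths of length two follows Janson \cite{janson}. Aldous \cite{aldous} used the Doob martingale of a hitting time to bound its variance. Frozen variables were recently used to bound the variance of the hitting time in random $k$-SAT \cite{oai,gam}.

After a short discussion, Section~\ref{sec:prelim} locates $\tau_k$ and describes the independent sets near that time. Section~\ref{sec:gap} proves Theorem~\ref{thm:gap}. Section~\ref{sec:replica} compares two continuations of the process, and Section~\ref{sec:linear} uses the comparison to prove Theorem~\ref{thm:linear}. Theorems~\ref{thm:threshold} and~\ref{thm:main} are deduced in Section~\ref{sec:main}, and Theorem~\ref{thm:Gnp} in Section~\ref{sec:Gnp}. Theorem~\ref{thm:BH} is used only for the case $m>n^{1.3}$ of Theorem~\ref{thm:threshold}.

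\subsection{Discussion}

Here is a heuristic explanation of the value of $\sigma$. An edge lies in a random $k$-set with probability about $\kappa^2$. Two edges both lie in it with probability about $\kappa^4$ if they are disjoint, but about $\kappa^3$ if they meet. By inclusion--exclusion, one extra path of length two compensates for about $\kappa$ edges. The number of such paths in $G_{n,m}$ has standard deviation about $d\sqrt{n/2}$, and $\gamma$ edges change the independence number by one. This suggests variations of size $\kappa d\sqrt{n/2}/\gamma$, which is asymptotic to $\sigma$.

This reconciles the two points of view in \cite{bh2}. The second moment heuristic given there produces a term $pk^3/n^{3/2}$, which is of order $\sigma\log d$, and Theorem~\ref{thm:main} shows that this term reflects real variations. There is no conflict with \cite{dss}, because $Q$ vanishes for regular graphs.

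Two questions are left open. For $m=\Theta(n)$ we know that the variations have order $\sqrt n$ (see Proposition~\ref{prop:sparse}), but we do not determine their limiting distribution. Also, the centre $a$ is defined through the numbers $\EE\tau_k$, and we have no formula for it that is accurate to within $\sigma$.

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:linear}, $k$ is admissible and $n$ is large. Note that $n\kappa^3=\Omega(n^{0.1})$. Each estimate is proved for an arbitrary admissible sequence, so it holds uniformly when $k$ is replaced by any $k'\in[k/2,2k]$. The notation $\tO$ suppresses powers of $L$ (not of $\log n$). A quantity is \emph{negligible} if it is $n^{-\omega(1)}$, and an event holds \emph{with overwhelming probability} (wop) if its complement has negligible probability. Every $\tau_k$ is at most the time at which $G_t$ becomes complete, whose moments are bounded by powers of $\log n$. So events of negligible probability contribute negligibly to all expectations below.

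We write $\cF_t$ for the history up to time $t$, and $\cN(B)$ for the set of neighbours of vertices of $B$. For a function $\xi$ on graphs put $\Delta_e\xi(G)=\xi(G+e)-\xi(G)$, and for a set $\Gamma$ of pairs put $\Delta_\Gamma=\prod_{e\in\Gamma}\Delta_e$. Let $F(G)$ be the set of frozen vertices of $G$, which is empty unless $\alpha(G)=k$. Let
\[ f(G)=\one\{\alpha(G)\ge k\},\qquad h(G)=\int_0^\infty\EE f(G\cup G_s)\,ds .\]
Thus $h(G)$ is the expected value of $\tau_k$ for the process started from $G$. We have $\Delta_ef(G)=-\one\{e\subseteq F(G)\}$. If $f(G_t)=1$ then exactly one arrival after time $t$ changes $f$, and therefore
\begin{equation}\label{eq:compensator}
-\sum_e\Delta_eh(G_t)=\EE\left[\int_t^\infty\binom{|F(G_s)|}2\,ds\;\middle|\;\cF_t\right]=f(G_t).
\end{equation}

We use two standard inequalities. Talagrand's inequality with vertex exposure \cite[Theorem 2.29]{jlr} gives, for positive integers $j$ and $q$,
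\begin{equation}\label{eq:tal}
\PP(\alpha(G_t)\le j-q)\,\PP(\alpha(G_t)\ge j)\le \ee^{-q^2/(4j)} .
\end{equation}
The Efron--Stein inequality \cite[Theorem 3.1]{blm}, applied to the pairs $g$ that meet a set $X\subseteq V$, gives
\begin{equation}\label{eq:ES}
\EE\Var\big(\xi(G_t)\mid G_t-X\big)\le t\sum_{g\cap X\ne\emptyset}\EE\big(\Delta_g\xi(G_t)\big)^2 .
\end{equation}

\subsection{The location of $\tau_k$}

Set $t_\pm=t_*\pm L^{64}/n$ and $r=n\kappa^{1.4}$. Consider a time $t=t_*-y/n$ in $[t_-,t_+]$, and let $\cZ$ be the number of independent $k$-sets in $G_t$. Stirling's formula gives
\begin{equation}\label{eq:first}
tk=2L+2+o(1),\qquad \EE\cZ=\binom nk\ee^{-t\binom k2}=\exp\big\{(y/2+O(1))\,n\kappa^2\big\}.
\end{equation}
Fix a $k$-set $S$ and let $\PP_S$ be the law of $G_t$ conditioned on $S$ being independent. Let $\mu_i$ be the expected number under $\PP_S$ of independent $k$-sets that meet $S$ in $i$ vertices. Let $U(S)$ be the set of vertices outside $S$ with at most $60$ neighbours in $S$. Call a graph \emph{sparse} if every set of $j$ vertices with $n\kappa^2\le j\le5r$ spans at most $6j$ edges.

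\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] The sum of $\mu_i$ over $i\le \ee^3\kappa k$ is at most $\ee^{O(Ln\kappa^3)}\EE\cZ$. Moreover $\mu_i\le\ee^{-i}\EE\cZ$ for $\ee^3\kappa k\le i\le k/2$, and $\mu_{k-j}\le\ee^{-j}$ for $r\le j\le k/2$.
\item[(b)] Wop $G_{2t_*}$ is sparse. Hence $G_t$ is wop sparse under both $\PP$ and $\PP_S$.
\item[(c)] If $u\ge L^{61}n\kappa^2$ then $\PP_S(|U(S)|\ge u)\le\ee^{-u}$.
\item[(d)] Suppose that a graph is sparse and $|U(S)|\le u$, where $u\ge n\kappa^2$. Then $|\cN(B)\cap S|>4|B|$ for every $B\subseteq V\setminus S$ with $2u\le|B|\le r$. In particular, no independent $k$-set $S'$ has $2u\le|S'\setminus S|\le r$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\mu_i=\pi_i\,\ee^{t\binom i2}\EE\cZ$, where $\pi_i\le\binom ki\kappa^i$ is the probability that a random $k$-set meets $S$ in $i$ vertices. The first assertion follows from $\sum\pi_i=1$. For $i=zk$ we get
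\[ \mu_i/\EE\cZ\le\exp\big\{i\,[\log(\ee\kappa/z)+z(L+2)]\big\}. \]
The bracket is convex in $z$, and is less than $-1$ at $z=\ee^3\kappa$ and at $z=1/2$. For $j=zk$ we have
\[ \mu_{k-j}\le\binom kj\binom nj\ee^{-tj(k-(j+1)/2)}\le\exp\big\{j\,[-(1-z)L-2\log z+O(1)]\big\}. \]
Apart from its bounded term the bracket is convex, and it is at most $-L/6$ at $z=\kappa^{0.4}$ and at $z=1/2$.

(b) Since $jt_*=O(L\kappa^{0.4})$, the expected number of $j$-sets with more than $6j$ edges is at most $(\ee\kappa^{-2})^j(\ee jt_*/6)^{6j}\le\ee^{-j}$. Conditioning on $S$ being independent only deletes edges.

(c) By \eqref{eq:first}, the vertices outside $S$ belong to $U(S)$ independently with probability $O(L^{60}\kappa^2)$. So the probability in question is at most $(\ee\,\EE|U(S)|/u)^u\le\ee^{-u}$.

(d) At least half of $B$ lies outside $U(S)$, so more than $30|B|$ edges join $B$ to $S$. If $|\cN(B)\cap S|\le4|B|$ then these edges lie in a set of $5|B|$ vertices, contradicting sparseness. For the last assertion take $B=S'\setminus S$, whose neighbours in $S$ lie in $S\setminus S'$.
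\end{proof}

\begin{lem}\label{lem:location}
Wop $|\tau_k-t_*|\le2L^{63}/n$. Consequently, if $|k'-k|\le n\kappa^2$ then wop $|\tau_{k'}-t_*|\le3L^{63}/n$.
\end{lem}

\begin{proof}
The upper bound on $\tau_k$ follows from \eqref{eq:first}. For the lower bound take $y=L^{63}$ and $u=L^{61}n\kappa^2$. The number of $k$-sets $S'$ with $|S'\setminus S|\le2u$ is at most $\ee^{O(Lu)}\le\EE\cZ$. By Lemma~\ref{lem:basic} and Markov's inequality, $\cZ\le\ee^{O(Ln\kappa^3)}\EE\cZ$ with $\PP_S$-probability at least $1/2$. Hence
\[ \PP(\cZ>0)=\EE\cZ\cdot\EE_S[1/\cZ]\ge\ee^{-O(Ln\kappa^3)} .\]
Apply this with $k_1=k+\lceil Ln\kappa^2\rceil$ in place of $k$. As $t_*$ has derivative $O(L/k^2)$ in $k$, we obtain a time $t\ge t_*-2L^{63}/n$ with $\PP(\alpha(G_t)\ge k_1)\ge\ee^{-O(Ln\kappa^3)}$. Now \eqref{eq:tal} gives $\PP(\alpha(G_t)<k)\le\ee^{-\Omega(L^2n\kappa^3)}$, which is negligible. The second statement follows from the same bound on the derivative.
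\end{proof}

\subsection{Tame graphs and clusters}

Set $b=\lceil L^{65}n\kappa^2\rceil$. Then $b/n=\tO(\kappa^2)$ and $t_+b=o(1)$.

\begin{define}
A graph is {\bf tame} if it has the following properties.
\begin{enumerate}
\item[(T1)] Any two independent $k$-sets share at most $b$ or at least $k-b$ vertices.
\item[(T2)] If $S$ is an independent $k$-set and $B$ is disjoint from $S$ with $b\le|B|\le3b$, then $|\cN(B)\cap S|>4|B|$.
\item[(T3)] Every set of at most $5b$ vertices spans at most $k$ edges.
\end{enumerate}
\end{define}

Induced subgraphs of tame graphs are tame.

\begin{lem}\label{lem:tame}
Wop $G_t$ is tame for all $t\in[t_-,t_+]$.
\end{lem}

\begin{proof}
Property (T3) follows from Lemma~\ref{lem:basic}(b). The other two properties survive the addition of edges, so we check them at time $t_-$, when $\EE\cZ\le\ee^{o(b)}$. By Lemma~\ref{lem:basic}(c) and a union bound, wop every independent $k$-set $S$ has $|U(S)|\le b/2$. Then Lemma~\ref{lem:basic}(d) gives (T2) and excludes pairs with $b\le|S'\setminus S|\le r$. By Lemma~\ref{lem:basic}(a), the expected number of other pairs violating (T1) is at most $k\ee^{-b}(\EE\cZ)^2+k\ee^{-r}\EE\cZ$, which is negligible.
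\end{proof}

Let $G$ be tame. Then $\alpha(G)\le k+b$, since an independent set of size $k+b+1$ has two $k$-subsets violating (T1). Suppose that $I$ and $I'$ are independent sets of size at least $k$ with $|I\cap I'|>b$. Applying (T1) to suitable $k$-subsets gives $|I\cap I'|\ge k-b$, and so $|I\setminus I'|\le2b$. It follows that sharing more than $b$ vertices is an equivalence relation on the independent sets of size at least $k$. We call its classes \emph{clusters} and write $\nu(G)$ for their number. The largest members of a cluster are rigid, in the following sense.

\begin{lem}\label{lem:hull}
Let $G$ be tame and let $S$ be an independent set with $|S|\ge k$. There are sets $A\subseteq S$ and $B\subseteq V(G)\setminus S$, with $|A|<4b$ and $|B|<b$, that have the following property. If $|Z|\le2$ and $I$ is largest among the members of the cluster of $S$ that avoid $Z$, then
\[ S\setminus(A\cup Z)\subseteq I\subseteq S\cup B .\]
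\end{lem}

\begin{proof}
Let $B$ maximize $4|B|-|\cN(B)\cap S|$ among sets of at most $3b$ vertices outside $S$, and put $A=\cN(B)\cap S$. The maximum is nonnegative, so $|A|\le4|B|$, and (T2) gives $|B|<b$.

Let $D=I\setminus(S\cup B)$, so that $|D|\le2b$. Comparing $B$ with $B\cup D$ shows that $D$ has at least $4|D|$ neighbours in $S\setminus A$, and none of these is in $I$. The set $I'=(I\setminus D)\cup(S\setminus(A\cup Z))$ is independent and avoids $Z$, and $|I'|\ge|I|+3|D|-2$. If $D\ne\emptyset$ then $I'$ is a larger member of the cluster, a contradiction. So $D=\emptyset$. Now $I'\supseteq I$, and maximality gives $I'=I$.
\end{proof}

We write $\hat S=S\cup B$. If $G$ is tame and $\alpha(G)=k$, then the lemma with $Z=\emptyset$ shows that each cluster has a \emph{core} of $k-4b$ vertices contained in all of its members. An arrival inside the core destroys the cluster. Hence for such $G$ we have
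\begin{equation}\label{eq:dichotomy}
|F(G)|\le b\quad\text{or}\quad|F(G)|\ge k-4b,
\end{equation}
and
\begin{equation}\label{eq:lifetime}
h(G)\le\int_0^\infty\min\Big\{1,\ \nu(G)\,\ee^{-s\binom{k-4b}2}\Big\}\,ds=(2+o(1))\,\frac{1+\log\nu(G)}{k^2}.
\end{equation}

\subsection{The degree martingale}

\begin{lem}\label{lem:degree}
Let $d\to\infty$ with $d=o(n^{1/3})$, and put $t=d/n$. Then $\Lambda(t)/(d\sqrt{n/2})$ converges in distribution to $N(0,1)$. If $\theta$ is a possibly random time with $\theta/t\to1$ in probability, then both $\Lambda(\theta)$ and $Q(G_\theta)/2-|G_\theta|$ are equal to $\Lambda(t)+o_P(d\sqrt n)$.
\end{lem}

\begin{proof}
We have $\sum_e\phi_G(e)=0$ and $\sum_e\phi_G(e)^2=(n-2)Q(G)$. So $\Lambda$ is a martingale with predictable quadratic variation $(n-2)\int Q(G_s)\,ds$. Since $\EE Q(G_s)\le n^2s$, Doob's inequality shows that $\sup_{s\le2t}|\Lambda(s)|=O_P(d\sqrt n)$. It also shows that the oscillation of $\Lambda$ on $[(1-\delta)t,(1+\delta)t]$ has second moment $O(\delta d^2n)$, which proves the claim about $\Lambda(\theta)$.

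A new edge $e$ increases $Q$ by $2\phi_G(e)+2-4/n$. Hence
\[ Q(G_s)=(2-4/n)|G_s|+2\Lambda(s)-2R(s), \]
where $R$ is the contribution to $\Lambda$ from arrivals at pairs that are already edges. For $s\le2t$ we have $\EE[\,|\phi_{G_s}(e)|\mid e\in G_s]=O(\sqrt d)$. So $\EE\sup_{s\le2t}|R(s)|=O(Nt^2\sqrt d)=o(d\sqrt n)$, which proves the claim about $Q(G_\theta)$.

The same identity gives $Q(G_s)=n^2s+o_P(nd)$ uniformly for $s\le t$. So the predictable quadratic variation at time $xt$ is $(x^2/2+o_P(1))\,nd^2$ for $x\in[0,1]$. The expected sum of the fourth powers of the jumps up to time $t$ is $O(Ntd^2)=o((nd^2)^2)$. The martingale central limit theorem \cite[Theorem 7.1.4]{ek} now applies.
\end{proof}

\section{Gaps between hitting times: Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

We show that about $1/\kappa$ clusters are present when the independence number first falls to $k$. With many more, the neighbourhood of some vertex would miss one of them, creating a larger independent set. With many fewer, the last independent $(k+1)$-set would have been unlikely to exist. Fix $\epsilon\in(0,1/2)$, and let $\cA_s$ be the event that $G_s$ is tame and $\alpha(G_s)=k$.

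\subsection{Upper bounds}

\begin{lem}\label{lem:many}
Let $M=\lceil\kappa^{-1-\epsilon}\rceil$. For integers $1\le y\le\log^2n$ we have
\[ \int_{t_-}^{t_+}\PP\big(\cA_s,\ \nu(G_s)\ge2\ee^{2y}M\big)\,ds\le\kappa^y\max_{k\le k'\le k+y/\kappa}\EE\ell_{k'} .\]
\end{lem}

\begin{proof}
Let $X$ be a uniformly random set of $j=\lfloor y/\kappa\rfloor$ vertices. Let $\cB$ be the event that $G_s-X$ is tame, has independence number $k$, and has at least $M$ clusters.

Suppose that $G_s$ satisfies the event in the lemma, and choose one member of each cluster. Each chosen set avoids $X$ with probability $\rho=\binom{n-k}j/\binom nj\ge\ee^{-2y}$. So with probability at least $\rho/2$, a proportion at least $\rho/2$ of them avoid $X$, and then $\cB$ holds. Thus
\[ \PP\big(\cA_s,\ \nu(G_s)\ge2\ee^{2y}M\big)\le2\ee^{2y}\,\PP(\cB,\ \alpha(G_s)=k). \]

Now condition on $X$ and on $G_s-X$ satisfying $\cB$, and choose members of $M$ distinct clusters of $G_s-X$. Put $q=\ee^{-sk}\sim\kappa^2/\ee^2$. By the Bonferroni inequality, a vertex of $X$ has no neighbour in at least one of the chosen sets with probability at least $Mq-M^2q^2\ee^{sb}/2\ge\kappa^{1-\epsilon}/20$. These events are independent for different vertices of $X$, and each implies $\alpha(G_s)>k$. Hence
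\[ \PP(\cB,\ \alpha(G_s)=k)\le\ee^{-j\kappa^{1-\epsilon}/20}\,\PP(\cB)\le\ee^{-j\kappa^{1-\epsilon}/20}\,\PP(k\le\alpha(G_s)\le k+j). \]
Integrate over $s$ and use $2\ee^{2y}(j+1)\ee^{-j\kappa^{1-\epsilon}/20}\le\kappa^y$.
\end{proof}

By Lemmas~\ref{lem:location} and~\ref{lem:tame}, $\EE\ell_k$ differs negligibly from $\int_{t_-}^{t_+}\PP(\cA_s)\,ds$. Apply \eqref{eq:lifetime} at the first time $s\ge t_-$ at which $\cA_s$ holds with $\nu(G_s)<2\ee^2M$, and use Lemma~\ref{lem:many} with $y=1$ for the earlier times. This gives
\[ \EE\ell_k\le(1+\epsilon+o(1))\frac{2L}{k^2}+\kappa\max_{k\le k'\le k+1/\kappa}\EE\ell_{k'} .\]
Iterate this inequality $\lceil\log n\rceil$ times. All the indices that occur are $(1+o(1))k$, and the final remainder is $O((2\kappa)^{\log n}\log n)$, which is negligible. As $\epsilon$ is arbitrary,
\begin{equation}\label{eq:gapupper}
\EE\ell_k\le(2+o(1))L/k^2 .
\end{equation}

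For the second moment, the Markov property gives
\[ \EE\ell_k^2=2\int_0^\infty\EE\big[\one\{\alpha(G_s)=k\}\,h(G_s)\big]\,ds .\]
On $\cA_s$, the bound \eqref{eq:lifetime} implies
\[ h(G_s)\le O(k^{-2})\Big(L+\sum_{y=1}^n\one\{\nu(G_s)\ge2\ee^{2y}M\}\Big). \]
By \eqref{eq:gapupper}, the term $L$ contributes $O(L^2/k^4)$. By Lemma~\ref{lem:many} and \eqref{eq:gapupper}, the terms with $y\le\log^2n$ contribute $O(\kappa L/k^4)$ in total. Each later term is at most the term with $y=\lfloor\log^2n\rfloor$, whose contribution is negligible. Hence $\EE\ell_k^2=O(L^2/k^4)$.

\subsection{The lower bound}

Put $M'=\lceil\kappa^{-1+\epsilon}\rceil$, and call a graph \emph{poor} if it is tame and has fewer than $M'$ clusters. We claim that whp $G_{\tau_{k+1}}$ is not poor. Up to a negligible error, the probability that it is poor equals
\[ \int_{t_-}^{t_+}\sum_{uv}\PP\big(\alpha(G_s)=k+1,\ \alpha(G_s+uv)=k,\ G_s+uv\text{ is poor}\big)\,ds .\]
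On the displayed event, $u$ and $v$ belong to every independent $(k+1)$-set of $G_s$. So there are at most $k$ choices of $u$ given $G_s$ and $v$. Moreover $G_s-v$ is poor and has independence number $k$, and $v$ has no neighbour in the core of one of its clusters. Given $G_s-v$, this last event has probability at most $M'\ee^{-s(k-4b)}=O(M'\kappa^2)$. By \eqref{eq:gapupper}, the integral is therefore at most
\[ nk\cdot O(M'\kappa^2)\int_0^\infty\PP(\alpha(G_s-v)=k)\,ds\le nk\cdot O(M'\kappa^2)\,(\EE\ell_k+\EE\ell_{k+1})=O(M'\kappa L)=o(1). \]

So whp $G_{\tau_{k+1}}$ has $M'$ independent $k$-sets that pairwise share at most $b$ vertices. Run the process for a further time $x=(1-2\epsilon)L/\binom k2$. The expected number of these sets that remain independent is at least $\kappa^{-\epsilon}\to\infty$. Two of them both remain independent with probability at most $\ee^{xb^2}=1+o(1)$ times the product of their individual probabilities. By Chebyshev's inequality, whp $\ell_k\ge x$. As $\epsilon$ is arbitrary, this and \eqref{eq:gapupper} give $\EE\ell_k\sim2L/k^2$, which completes the proof of Theorem~\ref{thm:gap}. \qed

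\section{Two continuations of the process}\label{sec:replica}

We first confine the relevant hitting times to a window that contains $o(n)$ arrivals.

\begin{lem}\label{lem:window}
There are deterministic times $t_-\le t_0<t_1<t_2\le t_+$ such that $k^2(t_1-t_0)\ge n^{0.3}$, $N(t_2-t_0)=O(n^{0.96})$, and wop $t_1<\tau_{k+3}<\tau_k\le t_2$.
\end{lem}

\begin{proof}
Put $q=\lceil n^{0.001}\sqrt k\rceil=o(n\kappa^2)$. By \eqref{eq:tal}, if $j\sim k$ and $s$ is the median of $\tau_j$, then wop $\tau_{j+q}\le s<\tau_{j-q}$. Let $t_1$ and $t_2$ be the medians of $\tau_{k+2q}$ and $\tau_{k-q}$. Then wop
\[ \tau_{k+3q}\le t_1<\tau_{k+q}<\tau_k\le t_2<\tau_{k-2q}. \]
So Theorem~\ref{thm:gap} gives $N(t_2-t_1)\le2N\,\EE(\tau_{k-2q}-\tau_{k+3q})=O(q\gamma)=O(n^{0.96})$. Take $t_0=t_1-q/k^2$. Since $q/k^2=o(1/n)$, all three times lie in $[t_-,t_+]$ by Lemma~\ref{lem:location}.
\end{proof}

A \emph{replica from time $t$} is a copy $(G'_s)$ of the process that has the same arrivals as $(G_s)$ up to time $t$ and independent arrivals afterwards. Primes denote quantities belonging to the replica.

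\subsection{Decorrelation of large independent sets}

\begin{lem}\label{lem:chaos}
Let $t_-\le t\le s\le t_+$, and let $(G'_x)$ be a replica from time $t$. Let $\cE$ be an event determined by $G_s$ on which $k\le\alpha(G_s)\le k+2$. On $\cE$, let $S$ be an independent $k$-set of $G_s$ chosen as a function of $G_s$. Then the probability that $\cE$ holds and some independent $k$-set of $G'_s$ shares more than $b$ vertices with $S$ is at most
\[ 4\,\PP(\cE)\,\ee^{-k^2(s-t)/7}+n^{-\omega(1)} .\]
\end{lem}

\begin{proof}
We run the original process backwards from $s$ to $t$, and then run the replica forwards. Condition on $G_s$ satisfying $\cE$. For a graph $H$, let $\cK(H)$ be the family of independent sets $I$ of $H$ with $|I|\ge k$ and $|I\cap S|>b$. Let $\beta(H)$ be the largest size of a member, or $k-1$ if there is none. If $G_t$ is tame and $H\supseteq G_t$ is tame, then $\cK(H)$ is empty or is a cluster of $H$. Whenever $H$ is tame and $\cK(H)$ is a cluster, apply Lemma~\ref{lem:hull} to a largest member $S_H$, chosen by a fixed rule. We obtain sets $A_H$ and $B_H$ such that every largest member contains $S_H\setminus A_H$ and is contained in $S_H\cup B_H$.

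In the backward phase $S$ remains independent. When the current graph $H$ is tame, mark the edges inside $A_H\cup B_H$; otherwise mark nothing. By (T3), at most $k$ edges are marked. Suppose that $H$ and $H-uv$ are tame and that a set $I\in\cK(H-uv)$ has $|I|>\beta(H)$. Then $u,v\in I$, and both $I-u$ and $I-v$ belong to $\cK(H)$. So $|I|=\beta(H)+1$, these two sets are largest members of $\cK(H)$, and $uv$ is marked. Thus, among tame graphs, only the deletion of a marked edge can increase $\beta$, and it does so by at most one.

Given $G_s$, the first arrival times of its edges are independent. In reversed time, an edge present at time $x$ disappears at rate $1/(\ee^x-1)\le1/t_-$. Marked edges therefore disappear at total rate at most $k/t_-\le k^2/L$. So the number $D$ of marked deletions between times $s$ and $t$ is dominated by a Poisson variable with mean $k^2(s-t)/L$.

For the forward phase, condition on the entire original process. At each moment mark exactly $\binom{k-4b}2\ge k^2/3$ pairs, choosing them inside $S_H\setminus A_H$ whenever this set is defined for the current graph $H$ of the replica. In that case an arrival at a marked pair decreases $\beta$. The number $D'$ of marked arrivals between times $t$ and $s$ is Poisson with mean at least $k^2(s-t)/3$, and is independent of $D$.

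Wop all the graphs encountered are tame. If they are, then $\beta(G_t)\le k+2+D$, and $\beta(G_s')\ge k$ forces $D'\le D+2$. Finally,
\[ \PP(D'\le D+2\mid G_s)\le4\,\EE[2^{D-D'}\mid G_s]\le4\exp\big\{k^2(s-t)(1/L-1/6)\big\}. \qedhere\]
\end{proof}

\subsection{Sets of edges that matter in both graphs}

For a graph $G$ and a set $Y$ of at most two vertices, choose by a fixed rule a family $\cR_Y(G)$ of at most four independent $k$-sets that avoid $Y$ and pairwise share at most $b$ vertices, maximal subject to these conditions. Say that $G'$ is \emph{far from} $G$ if no independent $k$-set of $G'$ shares more than $b$ vertices with a member of any $\cR_Y(G)$. For a set $\Gamma$ of pairs, let $V(\Gamma)$ be the set of vertices that it covers.

\begin{lem}\label{lem:count}
Let $G$ and $G'$ be tame, with $G'$ far from $G$. The number of sets $\Gamma$ with $1\le|\Gamma|\le3$, $|V(\Gamma)|=j$ and $\Delta_\Gamma f(G)\,\Delta_\Gamma f(G')\ne0$ is $O(b^j)$.
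\end{lem}

\begin{proof}
Let $\Gamma$ be such a set and let $x\in V(\Gamma)$. We first find $Z\subseteq V(\Gamma)$ with $|Z|\le2$ and $x\in F(G-Z)$. Take $e\in\Gamma$ containing $x$. Since $\Delta_\Gamma f(G)\ne0$, there is $\Gamma_0\subseteq\Gamma\setminus\{e\}$ with $e\subseteq F(G+\Gamma_0)$. Take an independent $k$-set $I$ of $G+\Gamma_0$, and let $Z$ consist of one endpoint outside $I$ of each pair in $\Gamma_0$. Then $I$ is independent in $G-Z$. Every independent $k$-set of $G-Z$ is independent in $G+\Gamma_0$, and so contains $x$. This gives $x\in F(G-Z)$. In the same way we find $Z'$ for $G'$.

For a set $X$ of fewer than $j$ vertices, let $P(X)$ be the union of the following sets, taken over all $Y,Y'\subseteq X$ of size at most two:
\begin{itemize}
\item the intersections of two distinct members of $\cR_Y(G)$, or of two distinct members of $\cR_{Y'}(G')$;
\item the sets $\hat S\cap\hat S'$ with $S\in\cR_Y(G)$ and $S'\in\cR_{Y'}(G')$, where $\hat S$ is formed in $G$ and $\hat S'$ in $G'$.
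\end{itemize}
Each of these sets has at most $3b$ elements, so $|P(X)|=O(b)$. We claim that if $X\subsetneq V(\Gamma)$ then $P(X)$ meets $V(\Gamma)\setminus X$. The lemma follows from the claim by choosing the vertices of $\Gamma$ one at a time.

Pick $x\in V(\Gamma)\setminus X$, take $Z$ and $Z'$ as above, and put $Y=Z\cap X$ and $Y'=Z'\cap X$. The set $(Z\setminus X)\cup\{x\}$ has at most three vertices and meets every member of $\cR_Y(G)$. If $|\cR_Y(G)|=4$, one of these vertices lies in two members, and the claim holds. The same applies if $|\cR_{Y'}(G')|=4$.

Otherwise, let $I$ be an independent $k$-set of $G-Z$. By the maximality of $\cR_Y(G)$, it lies in the cluster of some $S\in\cR_Y(G)$. Since $F(G-Z)\ne\emptyset$, we have $\alpha(G-Z)=k$. So Lemma~\ref{lem:hull} gives $x\in I\subseteq\hat S$. Similarly $x\in\hat S'$ for some $S'\in\cR_{Y'}(G')$, and thus $x\in P(X)$.
\end{proof}

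\section{Second moment: Proof of Theorem~\ref{thm:linear}}\label{sec:linear}

For a set $\Gamma$ of pairs define
\begin{equation}\label{eq:psi}
\psi_t(\Gamma)=N\Delta_\Gamma h(G_t)=N\,\EE\left[\int_t^\infty\Delta_\Gamma f(G_s)\,ds\;\middle|\;\cF_t\right].
\end{equation}
For a single pair $e$, the quantity $-\psi_t(e)/N$ is the conditional probability that $\tau_k>t$ and the arrival at time $\tau_k$ occurs at $e$. By \eqref{eq:compensator}, the average of $\psi_t(e)$ over all pairs is $-f(G_t)$. We treat the times before and after $t_0$ separately.

\subsection{$t\le t_0$}

Here $nt=\tO(1/\kappa)$, and hence $t=\tO(\kappa^2)$. All estimates are uniform in $t$.

\begin{lem}\label{lem:crude}
If $t\le t_0$, $1\le|\Gamma|\le3$ and $|V(\Gamma)|=j$, then $\EE\psi_t(\Gamma)^2=\tO(\kappa^{2j-4})$.
\end{lem}

\begin{proof}
We have $|\Delta_\Gamma f|\le8$, and $\Delta_\Gamma f(G_s)=0$ unless $k\le\alpha(G_s)\le k+2$. By Lemma~\ref{lem:window}, we may replace $\psi_t(\Gamma)$ by $\EE[\Psi\mid\cF_t]$, where $\Psi=N\int_{t_1}^{t_2}\Delta_\Gamma f(G_s)\,ds$, with a negligible error in $L^2$. By Jensen's inequality it then suffices to consider $t=t_0$. With a replica from time $t_0$ we have
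\[ \EE\big(\EE[\Psi\mid\cF_{t_0}]\big)^2=2N^2\iint_{t_1\le s\le s'\le t_2}\EE\big[\Delta_\Gamma f(G_s)\,\Delta_\Gamma f(G'_{s'})\big]\,ds\,ds' .\]
By symmetry we may average the integrand over the $\Theta(n^j)$ copies of $\Gamma$.

Apply Lemma~\ref{lem:chaos} to each of the $O(n^2)$ members of the families $\cR_Y(G_s)$, noting that $k^2(s-t_0)\ge n^{0.3}$. We find that wop either $\alpha(G_s)\notin[k,k+2]$, or $G'_s$ is far from $G_s$. In the second case $G'_{s'}$ is also far from $G_s$. So by Lemmas~\ref{lem:tame} and~\ref{lem:count}, the averaged integrand is at most
\[ O\big((b/n)^j\big)\,\PP\big(\alpha(G_s),\,\alpha(G'_{s'})\in[k,k+2]\big)+n^{-\omega(1)} .\]
The integral of this probability is at most $\EE[(\tau_k-\tau_{k+3})(\tau'_k-\tau'_{k+3})]$, which is $O(L^2/k^4)$ by Cauchy--Schwarz and Theorem~\ref{thm:gap}. Finally, $N^2(b/n)^jL^2/k^4=\tO(\kappa^{2j-4})$.
\end{proof}

We sharpen this bound by symmetry. Let $\Gamma$ range over the copies of a fixed graph, and let $\xi(\Gamma)$ be a function of $(G_t,\Gamma)$ that is invariant under relabelling the vertices. Write $\bar\xi$ for its average over $\Gamma$. Fix vertex-disjoint copies $\Gamma$ and $\Gamma'$, and put $X=V(\Gamma)\cup V(\Gamma')$. Then
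\begin{equation}\label{eq:sym}
\EE\big(\xi(\Gamma)-\bar\xi\big)^2\le t\sum_{g\cap X\ne\emptyset}\EE\big(\Delta_g\xi(\Gamma)-\Delta_g\xi(\Gamma')\big)^2+O(1/n)\,\EE\xi(\Gamma)^2 .
\end{equation}
To see this, note that the left side is half the mean square difference of $\xi$ at two independent random copies. These copies share a vertex with probability $O(1/n)$. For disjoint copies, exchanging $\Gamma$ and $\Gamma'$ shows that $\EE[\xi(\Gamma)-\xi(\Gamma')\mid G_t-X]=0$, and we apply \eqref{eq:ES}. We will also use the fact that $\Delta_g\psi_t(\Gamma)$ equals $\psi_t(\Gamma\cup\{g\})$ if $g\notin\Gamma$, and equals $-\psi_t(\Gamma)$ if $g\in\Gamma$.

\begin{lem}\label{lem:path}
If $t\le t_0$ and $\Gamma=\{uv,uw\}$ is a path of length two, then $\EE(\psi_t(\Gamma)-\kappa)^2=\tO(\kappa^3)$.
\end{lem}

\begin{proof}
Apply \eqref{eq:sym} with $\xi=\psi_t$. By Lemma~\ref{lem:crude}, each of the $O(n)$ pairs $g$ with one end in $X$ contributes $\tO(\kappa^4)$ to the sum. Each of the $O(1)$ pairs inside $X$ contributes $\tO(\kappa^2)$. So $\EE(\psi_t(\Gamma)-\bar\psi_t)^2=\tO(\kappa^3)$, and it remains to estimate the average $\bar\psi_t$ over paths.

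Let $G$ be tame with $\alpha(G)=k$, and write $F=F(G)$. Checking cases shows that $\Delta_\Gamma f(G)=1$ if $u,v,w\in F$. It equals $-1$ if $u\in F$, $v,w\notin F$, and $\{v,w\}$ meets every independent $k$-set. In all other cases, and whenever $\alpha(G)\ne k$, it is $0$.

In the case with value $-1$, one of $v,w$ lies in a fixed independent $k$-set, and the other lies in a chosen independent $k$-set that avoids the first. So there are at most $2|F|(k-|F|)^2$ such ordered triples $(u,v,w)$. By \eqref{eq:dichotomy} we have $|F|(k-|F|)=O(bk)$, and therefore
\[ \sum_{(u,v,w)}\Delta_\Gamma f(G)=k|F|(|F|-1)+O(bk^2). \]
Wop every $G_s$ with $\alpha(G_s)=k$ is tame. Dividing by $n(n-1)(n-2)$ and using \eqref{eq:psi} and \eqref{eq:compensator}, we obtain
\[ \bar\psi_t=\frac k{n-2}\,f(G_t)+O(bk^2/n)\,\EE[\ell_k\mid\cF_t], \]
up to a negligible error in $L^2$. Wop $f(G_t)=1$, and by Theorem~\ref{thm:gap} the last term has $L^2$ norm $O(Lb/n)=\tO(\kappa^2)$. Hence $\EE(\bar\psi_t-\kappa)^2=\tO(\kappa^4)$.
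\end{proof}

\begin{lem}\label{lem:edge}
If $t\le t_0$ then $\EE\big(\psi_t(e)+f(G_t)-\kappa\phi_{G_t}(e)\big)^2=\tO(\kappa^2)$ for every pair $e$.
\end{lem}

\begin{proof}
Apply \eqref{eq:sym} to $\xi(e)=\psi_t(e)-\kappa\phi_{G_t}(e)$, with disjoint pairs $e$ and $e'$. Here $\bar\xi=-f(G_t)$ and $\EE\xi(e)^2=\tO(1)$. If $g$ has one end in $e$ and the other outside $X$, then
\[ \Delta_g\xi(e)-\Delta_g\xi(e')=\big(\psi_t(\{e,g\})-\kappa\big)+\kappa\one\{g\in G_t\}-\psi_t(\{e',g\}). \]
The three terms have second moments $\tO(\kappa^3)$, $O(\kappa^2t)$ and $\tO(\kappa^4)$, by Lemmas~\ref{lem:path} and~\ref{lem:crude}. Pairs with one end in $e'$ are symmetric, and each pair inside $X$ contributes $\tO(1)$. So the right side of \eqref{eq:sym} is $\tO(nt\kappa^3+t+1/n)=\tO(\kappa^2)$.
\end{proof}

\subsection{$t>t_0$}

\begin{lem}\label{lem:late}
For every pair $e$ we have $N\int_{t_0}^\infty\EE\psi_t(e)^2\,dt=O(n^{0.97}+L\kappa^{-4})$.
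\end{lem}

\begin{proof}
We have $|\psi_t(e)|\le Nf(G_t)$, so times after $t_2$ contribute negligibly. For $t\in[t_0,t_2]$ take a replica from time $t$. Averaging over $e$ in \eqref{eq:psi} gives
\[ \EE\psi_t(e)^2=2N\,\EE\iint_{t\le s\le s'}\binom{|F(G_s)\cap F(G'_{s'})|}2\,ds\,ds' .\]
Again the part with $s>t_2$ is negligible. When $\alpha(G_s)=k$, choose an independent $k$-set $S$ as a function of $G_s$, and note that $S\supseteq F(G_s)$. Let $\cB_s$ be the event that $\alpha(G_s)=k$ and some independent $k$-set of $G'_s$ shares more than $b$ vertices with $S$.

Outside $\cB_s$ the integrand is at most $b^2$, and it vanishes unless $\alpha(G_s)=\alpha(G'_{s'})=k$. This part contributes at most $2Nb^2\,\EE[\ell_k\ell_k']=\tO(1)$, by Theorem~\ref{thm:gap}.

On $\cB_s$ we bound the integrand by $\binom{|F(G'_{s'})|}2$. The arrivals of the replica after time $s$ are independent of $\cB_s$. So by \eqref{eq:compensator}, the integral over $s'\ge s$ has conditional expectation at most $1$. Lemma~\ref{lem:chaos} now gives
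\[ \EE\psi_t(e)^2\le\tO(1)+8N\int_t^{t_2}\PP(\alpha(G_s)=k)\,\ee^{-k^2(s-t)/7}\,ds .\]
Multiply by $N$ and integrate over $t\in[t_0,t_2]$. By Lemma~\ref{lem:window} the first term gives $\tO(n^{0.96})$. The second gives $O(N^2k^{-2}\,\EE\ell_k)=O(L\kappa^{-4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\tilde\Pi_e(t)=\Pi_e(t)-t$. The martingale $\EE[\tau_k\mid\cF_t]=\int_0^tf(G_s)\,ds+h(G_t)$ jumps by $\Delta_eh(G_{t-})$ at an arrival at $e$. By \eqref{eq:compensator},
\[ N(\tau_k-\EE\tau_k)=\sum_e\int_0^\infty\psi_{t-}(e)\,d\tilde\Pi_e(t). \]
Also $T_k-N\tau_k=\sum_e\int_0^\infty f(G_{t-})\,d\tilde\Pi_e(t)$. Since $\sum_e\phi_G(e)=0$, we may replace $\Pi_e$ by $\tilde\Pi_e$ in the definition of $\Lambda$. The It\^o isometry gives
\begin{align*}
\EE\big(T_k-N\EE\tau_k-\kappa\Lambda(t_0)\big)^2&=N\int_0^{t_0}\EE\big(\psi_t(e)+f(G_t)-\kappa\phi_{G_t}(e)\big)^2\,dt\\
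&\qquad+N\int_{t_0}^\infty\EE\big(\psi_t(e)+f(G_t)\big)^2\,dt .
\end{align*}
By Lemma~\ref{lem:edge} the first term is $\tO(Nt_0\kappa^2)=\tO(n\kappa)$. Because $-f(G_t)$ is the average of $\psi_t(e)$ over $e$, the second term is at most the quantity in Lemma~\ref{lem:late}. The total is $o(L^2n+\gamma^2)$. Finally, $t_0\sim t_*$ and $\kappa nt_*=O(L)$, so Lemma~\ref{lem:degree} gives $\kappa\Lambda(t_0)=\kappa\Lambda(t_*)+o_P(L\sqrt n)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:threshold} and~\ref{thm:main}}\label{sec:main}

We begin by choosing the centre. Let $d\to\infty$ with $d=O(n^{0.3})$, and let $x\sim nd/2$ be a real number. If $k\sim2cn(\log d)/d$ for a constant $c>0$, then $k$ is admissible and Lemma~\ref{lem:location} gives $N\EE\tau_k\sim x/c$. So the largest $k_0$ with $N\EE\tau_{k_0}\ge x$ satisfies $k_0\sim2n(\log d)/d$. For every $k\sim k_0$ we have
\begin{equation}\label{eq:params}
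\kappa\sim\frac{2\log d}d,\qquad L\sim\log d,\qquad t_*\sim\frac dn,\qquad\gamma\sim\frac{d^2}{4\log d}.
\end{equation}
From now on $\gamma$ is evaluated at $k_0$. Put $a(x)=k_0+(N\EE\tau_{k_0}-x)/\gamma$. By Theorem~\ref{thm:gap} we have $a(x)=k_0+O(1)$, and for $k\sim k_0$,
\begin{equation}\label{eq:centre}
\frac{N\EE\tau_k-x}\gamma=a(x)-k+o\big(1+|a(x)-k|\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta$ be the time at which $G_t$ first has $m$ edges. Then $G_\theta$ is a copy of $G_{n,m}$, and $\theta n/d\to1$ in probability. Moreover,
\[ \alpha(G_\theta)\ge k\quad\Longleftrightarrow\quad T_k>\Pi(\theta). \]
The variable $\Pi(\theta)$ is a sum of independent geometric variables with success probabilities $1-i/N$ for $0\le i<m$. So it has mean $x\sim m$ and variance $O(m^2/N)=O(d^2)=o(\gamma^2)$. Put $a=a(x)$.

By Lemma~\ref{lem:degree}, $W$ is asymptotically standard normal, and $\Lambda(t_*)=d\sqrt{n/2}\,(W+o_P(1))$ whenever $k\sim k_0$. By \eqref{eq:params}, $\kappa d\sqrt{n/2}/\gamma\sim\sigma$ and $L\sqrt n/\gamma=O(\sigma)$. Theorem~\ref{thm:linear} and \eqref{eq:centre} therefore show that every deterministic sequence $k=a+O(1+\sigma)$ satisfies
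\begin{equation}\label{eq:final}
\frac{T_k-\Pi(\theta)}\gamma=a+\sigma W-k+o_P(1+\sigma).
\end{equation}

Put $\delta=\epsilon(1+\sigma)$ and $z=a+\sigma W$, and fix a large constant $K$. Only boundedly many multiples of $\lceil\delta/2\rceil$ lie within $K(1+\sigma)$ of $a$. So whp the error in \eqref{eq:final} is less than $\delta/2$ in absolute value for all of them. Let $k_1$ be the least multiple of $\lceil\delta/2\rceil$ that is at least $\lfloor z-\delta\rfloor$, and let $k_2$ be the greatest that is at most $\lfloor z+\delta\rfloor+1$. Then $k_1<z-\delta/2$ and $k_2>z+\delta/2$. Both lie within $K(1+\sigma)$ of $a$, except with a probability that tends to $0$ as $K\to\infty$. In that case \eqref{eq:final} gives $k_1\le\alpha(G_\theta)<k_2$, as required. For the last assertion, note that $\sigma\to\infty$ when $m\ll n^{5/4}\log n$.
\end{proof}

When the average degree is bounded, small components already prevent concentration. We include this routine argument for completeness; compare the treatment of $G_{n,c/n}$ in \cite{bh1}.

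\begin{prop}\label{prop:sparse}
Let $\sqrt n\le m=O(n)$. Then $\Var\alpha(G_{n,m})=O(m^2/n)$. If $m^2/n\to c<\infty$, then $\alpha(G_{n,m})-n+m$ converges to a Poisson variable with mean $2c$. If $m^2/n\to\infty$, then $\alpha(G_{n,m})$ lies in any given set of $j$ values with probability $O(j\sqrt n/m)+o(1)$.
\end{prop}

\begin{proof}
Obtain $G'$ from $G=G_{n,m}$ by moving a random edge to a random non-edge. This Markov chain has spectral gap $N/(m(N-m))$ \cite{ds}, so $\Var\alpha(G)\le m\,\EE(\alpha(G)-\alpha(G'))^2$. The difference is at most $1$ in absolute value. It vanishes if the moved edge is isolated both before and after the move, which fails with probability $O(m/n)$.

Let $x_1,x_2,x_3$ be the numbers of components that are paths on $1,2,3$ vertices. We use standard facts on small components \cite{er}. If $m^2/n\to c$, then whp there are no other components, and $x_3$ is asymptotically Poisson with mean $2c$. Here $\alpha=n-m+x_3$ whp. If $m^2/n\to\infty$, then whp $x_1,x_2,x_3\ge\zeta$ for some deterministic $\zeta=\Theta(m^2/n)$.

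In the latter case, condition on all other components. Then $x_3$ determines $x_1$ and $x_2$, and $\alpha-x_3$ is constant. Passing from $(x_1,x_2,x_3)$ to $(x_1+1,x_2-2,x_3+1)$ multiplies the number of graphs by
\[ \frac{2x_2(x_2-1)}{(x_1+1)(x_3+1)} .\]
Within $\sqrt\zeta$ steps of a state with $x_1,x_2,x_3\ge\zeta$, the logarithm of this ratio changes by $O(1/\zeta)$ per step. So in one of the two directions, the next $\lfloor\sqrt\zeta\rfloor$ states each have probability at least a constant times that of the given state. Every such state thus has conditional probability $O(\zeta^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Suppose that $m/(n^{5/4}\log n)\to\infty$. For those $n$ with $m>n^{1.3}$ we apply Theorem~\ref{thm:BH}. For the others $\sigma\to0$, and Theorem~\ref{thm:main} shows that whp $\lfloor a-1/4\rfloor\le\alpha(G_{n,m})\le\lfloor a+1/4\rfloor$.

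Otherwise there is a subsequence along which $m=O(n^{5/4}\log n)$, and both $d$ and $m^2/n$ converge, possibly to infinity. If $d$ is bounded we apply Proposition~\ref{prop:sparse}. If $d\to\infty$ then $\sigma=\Omega(1)$. By Theorem~\ref{thm:main}, concentration on a bounded number of values would then confine $W$ whp to an interval of bounded length, contradicting its asymptotic normality.
\end{proof}

\section{The binomial model: Proof of Theorem~\ref{thm:Gnp}}\label{sec:Gnp}

Let $t=-\log(1-p)$, so that $G_t$ is a copy of $G_{n,p}$. The variable $\Pi(t)$ is Poisson with mean $x=Nt\sim nd/2$, and $\alpha(G_t)\ge k$ if and only if $T_k>\Pi(t)$. Put $a'=a(x)$ and $\sigma'=\sqrt{8n}\,d^{-3/2}\log d$. Then $\sigma'\sim\sqrt x/\gamma$ by \eqref{eq:params}, and $\sigma'\to\infty$.

Fix a real number $z$ and take $k=\lceil a'+z\sigma'\rceil$. By Theorem~\ref{thm:linear} and Lemma~\ref{lem:degree},
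\[ T_k-N\EE\tau_k=O_P(L\sqrt n+\gamma)=o_P(\sqrt x). \]
With \eqref{eq:centre} this gives $T_k=x-z\sqrt x+o_P(\sqrt x)$. Therefore
\[ \PP\big(\alpha(G_{n,p})\ge a'+z\sigma'\big)=\PP\left(\frac{\Pi(t)-x}{\sqrt x}<-z+o_P(1)\right)\longrightarrow\PP\big(N(0,1)>z\big). \]
This proves Theorem~\ref{thm:Gnp}. \qed

\end{document}
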